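# An elementary proof of the Barwick–Kan Theorem $B_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barwick and Kan proved that homotopy pullbacks along a map with property $B_n$ are computed by zigzags of length $n$, both for $k$-relative categories and for $k$-simplicial objects in $\mathbf{Cat}$. We prove this for all $n$ and $k$ at once, from three textbook facts about simplicial sets. We check directly that zigzags of unbounded length always have the universal property of a homotopy pullback, and that $B_n$ allows one to stop at length $n$. No form of Quillen's Theorem B is assumed, nor any comparison of $k$-relative categories with another model.

## 1. The theorem

**The setting.** A functor between small categories is a *weak equivalence* if its nerve is one. Fix $k\ge0$, and let $\mathcal R$ be one of the following categories. Both are $\mathbf{Cat}$ when $k=0$. In both, an object $C$ has a *level* $C_p\in\mathbf{Cat}$ for each $p\in\mathbb N^k$.

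* $\mathrm s^k\mathbf{Cat}$, the category of $k$-simplicial objects in $\mathbf{Cat}$, with the evident levels.
* $\mathbf{Rel}^k\mathbf{Cat}$, the category of $k$-relative categories. For $k\ge1$, an object is a category $aC$ with subcategories $wC\subset v_iC\subset aC$ $(1\le i\le k)$ containing all objects. The category $aC$ must be generated by the $v_iC$, subject to the relations within each $v_iC$ and to the commutative squares with horizontal sides in some $v_iC$ and vertical sides in some $v_jC$. Maps are functors preserving the subcategories. The objects of $C_p$ are the grids $[p_1]\times\dots\times[p_k]\to aC$ whose arrows in direction $i$ lie in $v_iC$. Its morphisms are the natural transformations with components in $wC$.

A map in $\mathcal R$ is a *weak equivalence* (a Reedy equivalence) if it is one at every level.

Let $\mathcal D$ be the category of cospans $D=(X\xrightarrow{f}Z\xleftarrow{g}Y)$ in $\mathcal R$, with termwise weak equivalences. Let $c\colon\mathcal R\to\mathcal D$ be the constant cospan functor. A *homotopy pullback functor* is a functor $H\colon\mathcal D\to\mathcal R$ that preserves weak equivalences and induces a right adjoint of $c\colon\operatorname{Ho}\mathcal R\to\operatorname{Ho}\mathcal D$. A *homotopy pullback* of $D$ is an object weakly equivalent to $HD$. This is the definition of [BK, 5.9–5.10]. The usual homotopy limit in a model category is such an $H$, and the choice of $H$ does not matter (§6.1).

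**Zigzags.** Let $J$ be the poset
$$0\leftarrow1\to2\leftarrow3\to\cdots.$$
For a cospan of categories and $0\le n<\infty$, define a category $P_n(f,g)$ as follows.

* An object is a triple $(x,\zeta,y)$, where $x\in X$, $y\in Y$, and $\zeta\colon J\to Z$ satisfies $\zeta_0=gy$ and is constant at $fx$ from position $n$ on.
* A morphism is a triple $(\xi,\phi,\upsilon)$ of morphisms in $X$, $Z^J$ and $Y$, with $\phi_0=g\upsilon$ and $\phi_i=f\xi$ for $i\ge n$.

For $n\ge1$ this is the $n$-arrow pullback $(fX\downarrow_n gY)$ of [BK]. We have
$$X\times_ZY=P_0(f,g)\subset P_1(f,g)\subset\cdots,\qquad P_\infty(f,g):=\bigcup_nP_n(f,g).$$
As an argument of $P_n$, the symbol $Z$ means $1_Z$, and an object $z$ means the functor $z\colon[0]\to Z$. We write $\pi\colon P_n(f,Z)\to Z$ for evaluation at position $0$.

In $\mathrm s^k\mathbf{Cat}$, define $P_n$ levelwise. In $\mathbf{Rel}^k\mathbf{Cat}$, take the triples with $\zeta$ in $wZ$, and define the maps in $w$, the maps in $v_i$, and the commutative squares componentwise. These data present the ambient category. A finite grid of zigzags is the same as a zigzag of grids, so in both cases
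$$P_n(f,g)_p=P_n(f_p,g_p),\qquad P_n(f,g)=P_n(f,Z)\times_ZY\qquad(0\le n\le\infty).\tag{1}$$
In particular, the strict pullback $P_0$ is computed levelwise.

**The hypotheses.** Let $1\le n\le\infty$, and let $f\colon X\to Z$ be a functor. Composing the arrow $\zeta_1\to\zeta_0$ with $u\colon z\to z'$ defines
$$u_*\colon P_n(f,z)\to P_n(f,z').$$
The functor $f$ has *property $B_n$* if every $u_*$ is a weak equivalence. The category $Z$ has *property $C_n$* if every functor $[0]\to Z$ has $B_n$. In $\mathcal R$, both properties are defined levelwise.

> **Theorem.** Let $X\xrightarrow fZ\xleftarrow gY$ be a cospan in $\mathcal R$, and let $1\le n<\infty$.
>
> **(a)** $P_\infty$ is a homotopy pullback functor on $\mathcal R$.
>
> **(b)** If $f$ has property $B_n$, then $P_n(f,g)\hookrightarrow P_\infty(f,g)$ is a weak equivalence. Hence $P_n(f,g)$ is a homotopy pullback of the cospan.
>
> **(c)** If $Z$ has property $C_n$, then $f$ has property $B_n$.

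Parts (b) and (c) give the main theorem of Barwick and Kan [BK, Theorem 8.2] in full.

## 2. Previous proofs, and what is new

For $k=0$ and $Y$ a point, the result is due to Quillen [Q] when $n=1$, and to Dwyer, Kan and Smith [DKS, §6] in general. I know of three proofs for pullbacks.

* The shortest classical proof [BK1] treats $k=0$. It quotes Quillen's lemma that the fibres of the homotopy colimit of a diagram of weak equivalences are homotopy fibres. This lemma is the hard part of Theorem B. It also quotes Thomason's homotopy colimit theorem [T].
* Mazel-Gee [MG, Theorem 4.23] extends the case $k=0$ to $\infty$-categories, a direction not pursued here. His proof rests on the straightening equivalence, as does the recent short proof of Theorem B in [H+, Appendix B]. See also [AC, Appendix A.1].
* The proof for all $k$ in [BK] uses Quillen's lemma, Thomason's theorem, Rezk's theory of sharp maps [R], and right properness of the Thomason model structure. To reach $k$-relative categories it also uses the main theorem of [BK2], which compares them with $k$-simplicial spaces.

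The proof below uses none of these results. Its new features are the following.

1. The universal property is checked inside $\mathcal R$, on the explicit functor $P_\infty$. This removes the comparison theorem, the model structures on categories, and the division into cases. To my knowledge, part (a) is new for $k$-relative categories. In [BK], a homotopy pullback functor is obtained by transport along the comparison.
2. One retraction turns $B_n$ into a condition over single simplices. This replaces Quillen's lemma.
3. One invariance lemma, proved here by induction on horns, gives all three parts of the theorem. In particular, (c) needs no homotopy colimits.

Several ingredients have precedents. Lemma 1 is a form of Rezk's local criterion for sharpness [R, 4.1–4.2]. Reduction to horns appears in the bisimplicial proofs of Theorem B [GJ, IV.5.7; MN], and the passage from vertices to horns is a cancellation argument in the style of Joyal and Tierney [JT]. Eventually constant zigzags go back to Hoff [Hf]. Replacing a functor by zigzags of arbitrary length is due to Evrard [E]; see also [S] and [AC, §1]. Shoikhet [S, §1.4] verifies Rezk's criterion for cofibred functors whose transport functors are weak equivalences, but he uses Theorem B to do so. The adjunction argument in §5 is the deformation method of [DHKS].

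## 3. The invariance lemma

An *expansion* of simplicial sets is a countable composite of pushouts of coproducts of horn inclusions. We use three standard facts [GJ, Chapters I–II; Hi, Chapter 13].

* **(S1)** Monic weak equivalences are closed under coproducts, pushouts and countable composition.
* **(S2)** Every map $K\to B$ factors functorially as an expansion $K\to\widehat K$ followed by a Kan fibration $\widehat K\to B$. This is the small object argument.
* **(S3)** A termwise weak equivalence between cospans whose right legs are Kan fibrations induces a weak equivalence of pullbacks. This is right properness.

We also use that weak equivalences are the maps whose realizations are homotopy equivalences, and that natural transformations give homotopies.

Given maps $E\to B\leftarrow K$, write $E_K=E\times_BK$. Call $E\to B$ *locally constant* if $E_{\{i\}}\to E_{\Delta^m}$ is a weak equivalence for every simplex $\Delta^m\to B$ and every vertex $i$ of $\Delta^m$.

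**Lemma 1.** *A termwise weak equivalence between cospans of simplicial sets whose left legs are locally constant induces a weak equivalence of pullbacks.*

*Proof.* Let $E\to B$ be locally constant. We first show that $E_K\to E_{K'}$ is a weak equivalence for every expansion $K\to K'$ over $B$. The functor $K\mapsto E_K$ preserves colimits and monomorphisms. So by (S1), the claim holds for an expansion once it holds for the horn inclusions used to build it.

Consider $\Lambda^m_i\subset\Delta^m\to B$, and induct on $m\ge1$. The horn is the union of the proper faces containing $i$. Add these faces to $\{i\}$ in order of increasing dimension. Each new face is attached along its own horn at $i$. Thus $\{i\}\to\Lambda^m_i$ is an expansion using only horns of dimension less than $m$, and none if $m=1$. In
$$E_{\{i\}}\to E_{\Lambda^m_i}\to E_{\Delta^m},$$
the first map is a weak equivalence by induction, and the composite is one by hypothesis. Hence so is the second map. This proves the claim.

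Now use (S2) to replace the right leg $K\to B$ of each cospan by $\widehat K\to B$. By the claim, this changes each pullback by a weak equivalence. The map between the new cospans is still a termwise weak equivalence, so (S3) applies. ∎

Call a functor *locally constant* if its nerve is. The nerve preserves pullbacks, so Lemma 1 also holds for cospans of categories.

## 4. Zigzags in a category

**Lemma 2.** *Let $f\colon X\to Z$ be a functor, and let $1\le n\le\infty$.*

1. *The inclusion $h\colon X=P_0(f,Z)\to P_n(f,Z)$ is a weak equivalence.*
2. *If $f$ has $B_n$, then $\pi\colon P_n(f,Z)\to Z$ is locally constant.*
3. *Every $f$ has $B_\infty$.*

*Proof.* Suppose two functors $J\to J$ differ only in that some values $j$ are replaced by $j+1$, for one fixed $j$. Then there is a natural transformation between them, in the direction of the arrow joining $j$ and $j+1$. We use this in parts 1 and 3.

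*Part 1.* Let $n<\infty$, and let $\mathrm{pr}$ be the projection to $X$, so that $\mathrm{pr}\circ h=1$. For $0\le j\le n$, let $t_j\colon J\to J$ send $0,\dots,j$ to $j$ and fix the other elements. Precomposing zigzags with $t_0,\dots,t_n$ gives a chain of homotopies from the identity of $P_n(f,Z)$ to $h\circ\mathrm{pr}$. So $h$ is a weak equivalence. It follows that every inclusion $P_j(f,Z)\subset P_{j+1}(f,Z)$ is one, and (S1) gives the case $n=\infty$.

*Part 2.* A simplex of $NZ$ is a functor $\sigma\colon[m]\to Z$, and the pullback of $\pi$ along it is $P_n(f,\sigma)$. Let $\iota_i\colon P_n(f,\sigma(i))\to P_n(f,\sigma)$ be the inclusion of the fibre over $i$. Define
$$r\colon P_n(f,\sigma)\to P_n(f,\sigma(m)),\qquad r(x,\zeta,j)=\sigma(j\to m)_*(x,\zeta).$$
On morphisms, $r$ keeps the components in $X$ and at positions $\ge1$. Then $r\iota_m=1$. There is a natural transformation $1\Rightarrow\iota_mr$, given by $j\to m$ in $[m]$, by $\sigma(j\to m)$ at position $0$, and by identities elsewhere. So $r$ is a weak equivalence. By $B_n$, so is $r\iota_i=\sigma(i\to m)_*$. Hence so is $\iota_i$.

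*Part 3.* Given $u\colon z\to z'$, define $u^*\colon P_\infty(f,z')\to P_\infty(f,z)$ by prefixing
$$z\xleftarrow{1}z\xrightarrow{u}z'$$
to a zigzag. On either category, let $S$ be the functor that prefixes two identities. There are natural transformations
$$S\Rightarrow u^*u_*,\qquad u_*u^*\Rightarrow S.$$
The first is $u$ at position $2$, the second is $u$ at position $1$, and all other components are identities. It therefore suffices to show that $S$ is homotopic to the identity after realization.

For $j\ge0$, let $s_j\colon J\to J$ fix each $i\le j$, send $j+1$ to $j$, and send each $i\ge j+2$ to $i-2$. Precomposition gives endofunctors $s_j^*$ of $P_\infty(f,z)$, with $s_0^*=S$. The functors $s_j$ and $s_{j+1}$ differ only at $j+1$ and $j+2$, where the value $j$ is replaced by $j+1$. This gives a homotopy from $s_j^*$ to $s_{j+1}^*$. On $P_l(f,z)$ with $l\le j$, it is the stationary homotopy at the inclusion.

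Run the $j$-th homotopy during $[1-2^{-j},\,1-2^{-j-1}]$, and use the identity at time $1$. On each subcomplex $|NP_l(f,z)|$ this is a finite concatenation of homotopies. It is therefore a continuous homotopy on their union $|NP_\infty(f,z)|$. ∎

**Lemma 3.** *Let $1\le n<\infty$. If a category $Z$ has $C_n$, then every functor $f\colon X\to Z$ has $B_n$.*

*Proof.* Reading zigzags from position $n$ back to position $0$ identifies $P_n(f,g)$ with $P_n(g,f)$ for even $n$, and with $P_n(g^{\rm op},f^{\rm op})^{\rm op}$ for odd $n$. Weak equivalences and local constancy are invariant under taking opposites. So parts 1 and 2 of Lemma 2 apply at either end of the zigzag. In particular, $P_n(a,Z)$ and $P_n(Z,z)$ are contractible for all objects $a,z$. We now apply Lemma 1 once at each end.

An arrow $a\to a'$ induces, by composition at position $n$, a functor over $Z$ between $P_n(a,Z)$ and $P_n(a',Z)$. Its direction depends on the parity of $n$. Both categories are contractible, and both are locally constant over $Z$ by $C_n$ and Lemma 2(2). Pull back along $z\colon[0]\to Z$. By Lemma 1, the induced functor between $P_n(a,z)$ and $P_n(a',z)$ is a weak equivalence.

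This is the hypothesis of Lemma 2(2) at the other end. Hence evaluation at position $n$ is a locally constant functor $P_n(Z,z)\to Z$. So for $u\colon z\to z'$, the functor $u_*\colon P_n(Z,z)\to P_n(Z,z')$ is again a functor over $Z$ between contractible categories that are locally constant over $Z$. Pull back along $f$. By Lemma 1, $u_*\colon P_n(f,z)\to P_n(f,z')$ is a weak equivalence. ∎

## 5. Proof of the theorem

Part (c) is Lemma 3 at each level.

Let $L\colon\mathcal D\to\mathcal R$ be the strict pullback functor. Call a cospan *good* if its left leg is locally constant at every level. Lemma 1 gives:

$$L\text{ sends weak equivalences between good cospans to weak equivalences.}\tag{2}$$

For $0\le n\le\infty$, put
$$Q_nD=\bigl(P_n(f,Z)\xrightarrow{\pi}Z\xleftarrow{g}Y\bigr).$$
Then $LQ_n=P_n$ by (1). Apply Lemma 2 at each level. It shows that the maps $D=Q_0D\to Q_nD\to Q_\infty D$ are weak equivalences, that $Q_\infty D$ is always good, and that $Q_nD$ is good when $f$ has $B_n$.

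**Part (b).** Apply (2) to $Q_nD\to Q_\infty D$.

**Part (a).** Write $Q=Q_\infty$ and $H=LQ=P_\infty$, and let $q\colon1\Rightarrow Q$ be the natural weak equivalence above. The functor $Q$ preserves weak equivalences by two-out-of-three, so $H$ does by (2). Thus $c$, $Q$ and $H$ descend to the homotopy categories, as do natural transformations between their composites.

Let $e\colon cL\Rightarrow1$ be the limit cone. Identify $Lc$ with $1$, so that $e_{cT}=1$ and $Le_D=1$. On the homotopy categories, define natural maps
$$\eta_T=Lq_{cT}\colon T\to HcT,\qquad \varepsilon_D=q_D^{-1}\circ e_{QD}\colon cHD\to D.$$
Naturality of $e$ and of $q$, respectively, gives
$$\varepsilon_{cT}\circ c\eta_T=q_{cT}^{-1}\circ q_{cT}\circ e_{cT}=1,$$
$$H\varepsilon_D\circ\eta_{HD}=(Hq_D)^{-1}\circ L(q_{QD}\circ e_{QD})=(Hq_D)^{-1}\circ Lq_{QD}=:\theta_D.$$
The map $\theta_D$ is invertible by (2), since $QD$ and $QQD$ are good.

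Write $[-,-]$ for morphisms in the homotopy categories, and consider the natural maps
$$\alpha\colon[T,HD]\rightleftarrows[cT,D]\colon\beta,\qquad \alpha(\varphi)=\varepsilon_D\circ c\varphi,\quad\beta(\psi)=H\psi\circ\eta_T.$$
The two identities give $\alpha\beta(\psi)=\psi$ and $\beta\alpha(\varphi)=\theta_D\circ\varphi$. So $\alpha$ is both surjective and injective, and $H$ induces a right adjoint of $c$. ∎

## 6. Complements

### 6.1. The choice of homotopy pullback functor

By uniqueness of adjoints, any two homotopy pullback functors have isomorphic values in $\operatorname{Ho}\mathcal R$. We check that isomorphic objects are weakly equivalent, so that the theorem holds for every choice. In a model category this is standard. The following argument works for every $\mathcal R$.

Let $X\xrightarrow fZ\xleftarrow gY$ be a cospan with $g$ a weak equivalence, and let $a,b$ be the projections from $P_\infty(f,g)$ to $X,Y$. Then $a$ is a composite of weak equivalences $P_\infty(f,g)\to P_\infty(f,Z)\to X$. Since $\pi h=f$ and $\mathrm{pr}\circ h=1$, we have $\pi=f\circ\mathrm{pr}$ in $\operatorname{Ho}\mathcal R$. Hence $g^{-1}f=ba^{-1}$ there.

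It follows that every morphism of $\operatorname{Ho}\mathcal R$ has the form $ba^{-1}$ with $a$ a weak equivalence. If the morphism is invertible, then each $Nb_p$ is invertible in the homotopy category of simplicial sets. So $b$ is a weak equivalence too.

### 6.2. Nerves and Theorem B

Suppose $f$ has $B_n$. The claim in the proof of Lemma 1, parts 1 and 2 of Lemma 2, and (S3) give weak equivalences, natural in $p$,
$$NP_n(f,g)_p\longrightarrow NP_n(f,Z)_p\times_{NZ_p}\widehat{NY_p}\longleftarrow NX_p\times_{NZ_p}\widehat{NY_p}.$$
So the levelwise nerve of $P_n(f,g)$ is the usual homotopy pullback of the nerves. For $k=0$, $n=1$ and $Y=[0]$, this is Quillen's Theorem B.

A reader who grants, as [BK] does, that the levelwise nerve is a homotopy equivalence of relative categories from $\mathcal R$ to $k$-simplicial spaces can shorten the proof further. This display and Lemma 3 then give the Barwick–Kan theorem, without Lemma 2(3) or the argument of §5.

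### 6.3. Rezk structures

Barwick and Kan deduce their results on $(\infty,k)$-categories [BK, 8.6–8.7] from the theorem proved here. They use the general fact that a left Bousfield localization does not change homotopy pullbacks of local objects. Those deductions depend only on the statement of their Theorem 8.2, so they apply unchanged.

## References

* [AC] K. Arakawa and B. Cnossen, *Hammock localization via Segal animae*, arXiv:2608.19870.
* [BK] C. Barwick and D. M. Kan, *Quillen Theorems $B_n$ for homotopy pullbacks of $(\infty,k)$-categories*, arXiv:1208.1777.
* [BK1] C. Barwick and D. M. Kan, *A Quillen Theorem $B_n$ for homotopy pullbacks*, arXiv:1101.4879.
* [BK2] C. Barwick and D. M. Kan, *$n$-relative categories: a model for the homotopy theory of $n$-fold homotopy theories*, arXiv:1102.0186.
* [DHKS] W. G. Dwyer, P. S. Hirschhorn, D. M. Kan and J. H. Smith, *Homotopy Limit Functors on Model Categories and Homotopical Categories*, AMS, 2004.
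* [DKS] W. G. Dwyer, D. M. Kan and J. H. Smith, *Homotopy commutative diagrams and their realizations*, J. Pure Appl. Algebra 57 (1989).
* [E] M. Evrard, *Fibrations de petites catégories*, Bull. Soc. Math. France 103 (1975).
* [GJ] P. G. Goerss and J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.
* [H+] P. J. Haine, T. Holzschuh, M. Lara, C. Mair, L. Martini and S. Wolf, *The condensed homotopy type of a scheme*, arXiv:2510.07443.
* [Hf] G. Hoff, *Catégories fibrées et homotopie*, C. R. Acad. Sci. Paris 278 (1974).
* [Hi] P. S. Hirschhorn, *Model Categories and Their Localizations*, AMS, 2003.
* [JT] A. Joyal and M. Tierney, *Quasi-categories vs Segal spaces*, arXiv:math/0607820.
* [MG] A. Mazel-Gee, *All about the Grothendieck construction*, arXiv:1510.03525.
* [MN] I. Moerdijk and J. Nuiten, *An extension of Quillen's Theorem B*, arXiv:1804.01835.
* [Q] D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341, Springer, 1973.
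* [R] C. Rezk, *Fibrations and homotopy colimits of simplicial sheaves*, arXiv:math/9811038.
* [S] B. Shoikhet, *On Evrard's homotopy fibrant replacement of a functor*, Theory Appl. Categ. 31 (2016), 989–1015; cited in the numbering of arXiv:1412.0317.
* [T] R. W. Thomason, *Homotopy colimits in the category of small categories*, Math. Proc. Cambridge Philos. Soc. 85 (1979).
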